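# Atmospheric Neutrino Oscillation Parameters without a Flux Calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the atmospheric oscillation parameters can be determined with no calculation of the neutrino flux, despite finite energy and angular resolution. The flux is an arbitrary function, required only to be equal in paired upward and downward directions. For two broad classes of detector response we construct event weights in which it cancels identically, for any number of flavours and with Earth matter effects. For any smooth, narrow response it cancels to all orders in the resolution. We obtain allowed regions with guaranteed coverage and, in the $\nu_\mu\to\nu_\tau$ channel, errors that fall as the inverse square root of the exposure. In the limit of good resolution, ignorance of the flux costs at most a factor two in exposure, and this factor is sharp. We also locate the boundary beyond which exact cancellation is impossible. The results are analytic, and no data are fitted.

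## I. Introduction

Atmospheric neutrinos come from the decays of mesons and muons in cosmic-ray showers. Their flux is calculated from the primary spectrum, a hadronic model and a map of the geomagnetic field. Gonzalez-Garcia, Nunokawa, Peres, Stanev and Valle [1] used such a calculation to extract $(\sin^22\theta,\Delta m^2)$ from the data of 1998, in the $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\tau$ channels. They allowed a 30% error on the normalization and a 5–10% error on the flavour ratio.

Present analyses are far more precise, but they still deform a calculated flux with finitely many nuisance parameters [2–4]. Much now rests on them. In the latest global fit, atmospheric data raise the preference for normal mass ordering from $\Delta\chi^2=2.1$ to $14.2$ [5].

It has long been proposed to use downward events as the unoscillated reference for upward ones [6,7]. The ratio is independent of the flux only at perfect resolution, because a smeared bin averages the probability over the unknown spectrum. For example, let $\lambda\propto1/E$, let the spectrum be $\lambda^\gamma d\ln\lambda$, and let $\ln\lambda$ have a Gaussian error $\sigma$. Completing the square gives, at the reconstructed value $\lambda'$,

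$$
U/D=\big\langle P(\lambda' e^{\gamma\sigma^2+\sigma g})\big\rangle_g ,\qquad g\sim\mathcal N(0,1). \tag{1}
$$

The ratio therefore measures $\Delta m^2e^{\gamma\sigma^2}$. For this reason the method either assumes a slowly varying spectrum [6] or is calibrated on a simulated one [7]. Near-to-far extrapolations also use a simulated spectrum [8], and the PRISM technique removes the cross section but keeps the flux model [9]. A flux of free shape has been fitted to atmospheric data, but with the oscillation parameters supplied as input [10].

In this paper we remove the flux calculation from the determination of the parameters. Our tool comes from the statistics of measurement errors, where one seeks functions of noisy data with prescribed conditional means [11–13]. The closest work is that of Butucea and Taupin [14], from whom we take the weighted, deconvolved least-squares criterion of Sec. IV C. To our knowledge the following are new: the construction for oscillation probabilities in matter with joint energy and angular smearing (Result 1), the unitarity bound on its cost (Result 2), the resulting flux-free determination of the parameters (Result 3), and the threshold of Result 4.

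## II. Atmospheric Neutrino Fluxes

We label a neutrino by $z=(v,n)$, where $n$ is its arrival direction and $\lambda=e^v=E_0/E$, with $E_0=1$ GeV. Let $\phi_\alpha(z)$ be the unoscillated event rate of flavour $\alpha$ per unit exposure. It is the product of flux, total cross section and efficiency. We allow it to be *any* non-negative integrable function, subject to one condition.

There must be an open set $\Omega$ of upward directions, and a diffeomorphism $n\mapsto n^*$ onto a set $\Omega^*$ of downward directions, such that

$$
\phi_\alpha(z^*)=\phi_\alpha(z),\qquad z^*=(v,n^*). \tag{2}
$$

We write $J=|dn^*/dn|$ for the Jacobian of this pairing.

Above a few GeV one takes $n^*$ to be the mirror image of $n$, so that $J=1$. This is the usual up-down symmetry [15].

At lower energies the geomagnetic field spoils the mirror symmetry, and the up/down ratio is uncertain by about 7% [16]. A different pairing is then available. In a one-dimensional cascade with a sharp rigidity cutoff, the flux depends on direction only through $|\cos\theta_\nu|$ and the cutoff. Directions that share both quantities satisfy Eq. (2) for every primary spectrum, solar modulation and hadronic model. Appendix B shows that, in a dipole field, such pairs exist at every oblique zenith angle for any site between the geomagnetic equator and latitude $45^\circ$.

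Let $P_{\alpha\beta}(z;\vartheta)$ be the probability of $\nu_\alpha\to\nu_\beta$, and let $\vartheta_0$ be the true parameters. The event rates are

$$
r_\beta(z)=\sum_\alpha P_{\alpha\beta}(z;\vartheta_0)\phi_\alpha(z),\qquad r_\beta(z^*)=\phi_\beta(z),\qquad n\in\Omega . \tag{3}
$$

Elsewhere they are arbitrary integrable functions. The indices run over the species that the detector identifies, with $\nu$ and $\bar\nu$ counted separately unless their probabilities and responses coincide. We take cross section times efficiency to be the same for species that convert into each other.

Equation (3) neglects the oscillation of downward neutrinos. Section IV A shows how to allow for this and for small violations of Eq. (2). We take the Earth's density to be smooth within shells, and remove from $\Omega$ the directions tangent to shell boundaries.

## III. Detector Response and Event Weights

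An event with true label $z$ is reconstructed at a random point $z'$. For a function $w$, let $Kw(z)$ be the mean of $w(z')$ at fixed $z$. Each species has its own response $K$, which includes the scattering kinematics and is assumed known.

The events form a Poisson process with exposure $N$. A weighted count $S=\sum_iw(z_i')$ therefore has

$$
\langle S\rangle=N\sum_\beta\int r_\beta\,Kw_\beta\,dz,\qquad 
{\rm Var}\,S=N\sum_\beta\int r_\beta\,K(w_\beta^2)\,dz . \tag{4}
$$

### A. Responses

We consider three types of response.

**(a) Invariant responses.** Here $v'=v+\xi$, and $n'$ lies at an angle $\psi$ from $n$ with uniform azimuth. The joint law of $(\xi,\psi)$ does not depend on $z$, but $\xi$ and $\psi$ may be correlated. With $\mathcal P_\ell$ the Legendre polynomials, we require

$$
\chi_\ell(t)\equiv\big\langle e^{it\xi}\mathcal P_\ell(\cos\psi)\big\rangle,\qquad 
|\chi_\ell(t)|\ge c\,e^{-a|t|}(1+\ell)^{-p},\qquad a<\frac\pi2 . \tag{5}
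$$

**(b) Responses with energy-dependent widths.** Let $\mathcal D_1,\dots,\mathcal D_q$ be drift-diffusion operators in $(v,n)$, whose coefficients are bounded together with all their derivatives. We take

$$
K=(1-\mathcal D_1)^{-1}\cdots(1-\mathcal D_q)^{-1},\qquad (1-\mathcal D)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\mathcal D}d\tau . \tag{6}
$$

Each factor is a diffusive smearing of fluctuating strength. Its widths and biases may vary with energy and direction.

**(c) General narrow responses.** Let $\|f\|_k$ be the supremum of $f$ and its derivatives up to order $k$. We require

$$
\|(1-K)f\|_k\le c_k\,\sigma\,\|f\|_{k+1}\qquad\text{for all }k, \tag{7}
$$

where $\sigma$ measures the resolution. By the chain rule, this holds whenever $z'$ is a smooth function of $z$ and of random numbers, and $z'-z$ and its $z$-derivatives are bounded by $\sigma$ times variables with finite moments. Gaussian smearing is of this type.

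### B. Event weights

Let $\omega=\Delta m^2_{\max}L_{\max}/2E_0$, with the largest splitting and baseline in the fit. Fix $\eta_0\in(0,\pi/2)$, with $\eta_0>a$ in case (a). A *window* is a finite real combination of the functions

$$
h(n)\,\lambda^me^{-s\lambda},\qquad h\in C_c^\infty(\Omega),\quad m\ge1,\quad s>2\omega\tan\eta_0 . \tag{8}
$$

Choose for each species a window $F_\beta$, which may also be multiplied by one probability or by a parameter derivative of one. For trial parameters $\vartheta$ define

$$
G_\beta(z)=F_\beta(z),\qquad G_\alpha(z^*)=-\frac1J\sum_\beta P_{\alpha\beta}(z;\vartheta)F_\beta(z),\qquad n\in\Omega, \tag{9}
$$

and set $G=0$ elsewhere.

**Result 1.** *For responses (a) and (b) there are bounded weights, independent of the flux, with $Kw=G$. They give*

$$
\langle S(\vartheta)\rangle=N\sum_{\alpha\beta}\int_\Omega\phi_\alpha F_\beta\big[P_{\alpha\beta}(\vartheta_0)-P_{\alpha\beta}(\vartheta)\big]dz , \tag{10}
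$$

*which vanishes at $\vartheta=\vartheta_0$ for every flux. For response (c) and any $M$, there are bounded weights with $\varepsilon\equiv\sup|Kw-G|=O(\sigma^M)$.*

Equation (10) follows by inserting $Kw=G$ and Eq. (3) into Eq. (4). It remains to construct $w$. Appendix A shows that all derivatives of $G$ are bounded, and treats case (a).

In case (b), we have

$$
(1-\mathcal D)^{-1}(1-\mathcal D)G=-\int_0^\infty\partial_\tau\big(e^{-\tau}e^{\tau\mathcal D}G\big)\,d\tau=G .
$$

Hence

$$
w=(1-\mathcal D_q)\cdots(1-\mathcal D_1)\,G . \tag{11}
$$

This extends the known formula for Laplace errors [12].

In case (c) we use Van Cittert's iteration [17],

$$
w=\sum_{j=0}^{M-1}(1-K)^jG,\qquad Kw-G=-(1-K)^MG . \tag{12}
$$

Applying Eq. (7) $M$ times gives $\varepsilon=O(\sigma^M)$. This completes the construction.

In case (b) any smooth, compactly supported $F$ may also be used. The weight then vanishes outside the support of $G$, so cuts on reconstructed variables that keep this support have no effect.

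Two examples show that the weights can be simple.

- Suppose that only the lepton energy is measured, the inelasticity distribution is flat, and the direction is known. Then $\xi$ is exponentially distributed and $w=G-\partial_vG$. The cancellation is exact even for this very poor resolution.
- Suppose that $\xi$ has the density $[2\sigma\cosh(\pi\xi/2\sigma)]^{-1}$, of variance $\sigma^2<\pi^2/4$, and that the angular smearing is $(1-b^2\nabla_n^2)^{-1}$. Then
$$
w(v',n')=(1-b^2\nabla_n^2)\,{\rm Re}\,G(v'+i\sigma,n') . \tag{13}
$$
The energy smearing is undone by evaluating the oscillation probability at a complex energy.

## IV. Atmospheric Neutrino Fits without a Flux

### A. Analysis procedure

For $d$ parameters we choose $d$ sets of windows, linearly independent on the support of the rates. Then $F$, $w$ and $S$ become $d$-component vectors, and we define

$$
\chi^2(\vartheta)=S^TV^{-1}S,\qquad V=\sum_iw(z_i')\,w(z_i')^T . \tag{14}
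$$

The error matrix is taken from the data and has no flux contribution.

The weights are bounded, so $V/N$ tends to $\Sigma=\sum_\beta\int r_\beta K(w_\beta w_\beta^T)$, and $S$ obeys the central limit theorem. The matrix $\Sigma$ is invertible, since $K(ww^T)\ge GG^T$. By Result 1, $\chi^2(\vartheta_0)$ is asymptotically chi-square with $d$ degrees of freedom, whatever the flux. For $d=2$ the 90% (99%) C.L. region is $\chi^2\le4.61\ (9.21)$.

At $\vartheta=\vartheta_0+\delta\vartheta/\sqrt N$, Eq. (10) makes the limit non-central, with parameter $\delta\vartheta^TI\,\delta\vartheta$. Here

$$
I=B^T\Sigma^{-1}B,\qquad B=\sum_\beta\int_\Omega F_\beta\,\partial r_\beta^T\,dz , \tag{15}
$$

and $\partial$ is the gradient in the oscillation parameters at fixed flux. Thus $I$ is the information retained per unit exposure. For approximate weights the mean of $S$ moves by at most $\varepsilon$ per event, so the same limits hold when $N\varepsilon^2\to0$.

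Coverage can also be guaranteed at finite exposure, by a product statistic of the kind reviewed in Ref. [18]. Take $k$ weights $w^{(j)}$ with errors $\varepsilon_j$, scaled so that $1+w^{(j)}-\varepsilon_j\ge0$, and put

$$
\mathcal E(\vartheta)=\frac1k\sum_{j=1}^k\prod_i\big[1+w^{(j)}(z_i')-\varepsilon_j\big]. \tag{16}
$$

For a Poisson process, $\langle\prod_i(1+f_i)\rangle=\exp\langle\sum_if_i\rangle$. At $\vartheta_0$ the exponent is not positive, so $\langle\mathcal E(\vartheta_0)\rangle\le1$. By Markov's inequality, the region $\mathcal E<10\ (100)$ covers the true point with probability at least 90% (99%), *for every flux and every exposure*.

Any bounded imperfection can be included in $\varepsilon_j$. For instance, suppose the downward rate differs from Eq. (3) by a relative amount of at most $\delta_0<1$. This shifts $\langle S\rangle$ by at most $\delta_0(1-\delta_0)^{-1}\sup|G|$ per event, and that number is added to $\varepsilon_j$.

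### B. $\nu_\mu\to\nu_e$ channel and matter effects

Result 1 holds for any number of flavours in matter. We now ask how much sensitivity it gives up. An experiment with an exactly known flux and perfect resolution has the Fisher information

$$
I_0=\sum_\beta\int_\Omega\frac{\partial r_\beta\,\partial r_\beta^T}{r_\beta}\,dz , \tag{17}
$$

which we assume finite and invertible.

**Result 2.** *Take the mirror pairing. For any mixing, density profile and flux, and any $\delta>0$, there are windows for which, in the limit of good resolution,*

$$
I\ge\tfrac12(1-\delta)\,I_0 . \tag{18}
$$

In this limit $w\to G$ (Appendix A), so $\Sigma$ tends to

$$
\Sigma_0=\sum_\alpha\int_\Omega\phi_\alpha\Big[\sum_\beta P_{\alpha\beta}F_\beta F_\beta^T+\Big(\sum_\beta P_{\alpha\beta}F_\beta\Big)\Big(\sum_\beta P_{\alpha\beta}F_\beta\Big)^T\Big]dz . \tag{19}
$$

The first term is the noise of the upward events. The second is the noise of the downward events, which replace the flux calculation.

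Unitarity gives $\sum_\beta P_{\alpha\beta}\le1$. By the Cauchy–Schwarz inequality, the second term is therefore no larger than the first, and

$$
\Sigma_0\le2\sum_\beta\int_\Omega r_\beta F_\beta F_\beta^T\,dz . \tag{20}
$$

For $F_\beta=\partial\ln r_\beta$ we have $B=I_0$ and $\Sigma_0\le2I_0$, so $I\ge I_0/2$. Both $B$ and $\Sigma_0$ are continuous in $F_\beta\in L^2(r_\beta)$, and windows are dense in that space (Appendix A). This proves Eq. (18).

The best windows depend on the flavour composition of the flux. A wrong guess reduces the sensitivity but leaves the coverage intact.

The pure $\nu_\mu\to\nu_e$ hypothesis of Ref. [1] has a particularly simple test. Choose $F_e=F_\mu=F\ge0$. Under this hypothesis the sum of the $e$ and $\mu$ rates is conserved, and Eq. (9) gives $G_\alpha(z^*)=-F/J$. A single weighted count then has zero mean for all masses, mixings, density profiles and fluxes, even when electrons and muons are smeared differently. Under $\nu_\mu\to\nu_\tau$ oscillations its mean is $-N\int\phi_\mu F(1-P_{\mu\mu})\,dz<0$.

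### C. $\nu_\mu\to\nu_\tau$ channel

Here a single species suffices, with

$$
P_\vartheta=1-A\sin^2\frac{\Delta m^2L(n)\lambda}{4E_0},\qquad A=\sin^22\theta,\quad\vartheta=(A,\Delta m^2). \tag{21}
$$

We let $\vartheta$ range over a compact rectangle with positive coordinates that has $\vartheta_0$ in its interior. The formula may be continued to $A>1$ for this purpose.

Take a window $W\ge0$ with $\int W\phi>0$. As in Result 1, construct weights $q_\vartheta$ such that $Kq_\vartheta(z)=-2WP_\vartheta$ and $Kq_\vartheta(z^*)=WP_\vartheta^2/J$, with $Kq_\vartheta=0$ elsewhere. Their sum $Q(\vartheta)=\sum_iq_\vartheta(z_i')$ satisfies

$$
\langle Q(\vartheta)-Q(\vartheta_0)\rangle=N\int_\Omega\phi\,W\,(P_\vartheta-P_{\vartheta_0})^2\,dz . \tag{22}
$$

No resolution function appears on the right.

**Result 3.** *For responses (a) and (b) and any flux, let $\hat\vartheta$ be the global minimum of $Q$. Then $\sqrt N(\hat\vartheta-\vartheta_0)$ is asymptotically normal, with zero mean and finite covariance $I^{-1}$. Suppose further that $A<1$, the pairing is the mirror one, and $I_0$ is finite. Then in the limit of good resolution $I$ can be brought arbitrarily close to*

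$$
I_{\rm free}=\int_\Omega\phi\,\frac{\partial P\,\partial P^T}{P(1+P)}\,dz , \tag{23}
$$

*and $I_{\rm free}$ is the most that any analysis with an unknown flux can retain.*

We first show that the minimum is unique. If Eq. (22) vanishes, two functions of the form (21) agree on a set of $\lambda$ of positive measure. They are analytic, so they agree everywhere and $\vartheta=\vartheta_0$.

The weight $q_\vartheta$ and its first three parameter derivatives are uniformly bounded. Hence $Q/N$ and its first two derivatives converge uniformly in probability to their means, and $\hat\vartheta\to\vartheta_0$.

Next, $-\partial Q/2$ is the count $S$ with $F=W\partial P$. Expanding $S(\hat\vartheta)=0$ gives

$$
S(\vartheta_0)=N\,[B+o(1)]\,(\hat\vartheta-\vartheta_0),\qquad B=\int_\Omega\phi\,W\,\partial P\,\partial P^T dz . \tag{24}
$$

The matrix $B$ is positive definite, because $\sin^2x$ and $x\sin2x$ are linearly independent on any set of positive measure. The central limit theorem then gives the covariance $B^{-1}\Sigma B^{-1}=I^{-1}$.

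In the limit of good resolution, Eq. (19) reads $\Sigma_0=\int\phi\,W^2P(1+P)\,\partial P\,\partial P^T$. Letting $W$ approach $1/P(1+P)$ gives $B=\Sigma_0=I_{\rm free}$. This optimal window does not involve the flux.

Finally, consider the fluxes $\phi\,(1+P_{\vartheta_0})/(1+P_\vartheta)$ on both hemispheres. Along this family the logarithmic derivatives of the upward and downward rates are $\partial P/P(1+P)$ and $-\partial P/(1+P)$. The Fisher information at perfect resolution is thus exactly $I_{\rm free}$, and smearing can only lower it. The Cramér–Rao bound completes the proof.

The integrands of $I_{\rm free}$ and $I_0$ differ by the factor $1+P$. For spectra concentrated where $P\simeq1$ the loss approaches two, so the constant in Result 2 is sharp. It is usually smaller. At maximal mixing, with a uniformly distributed phase $x$, the fraction of the information on $\Delta m^2$ that survives is

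$$
\frac{\langle\sin^2x/(1+\cos^2x)\rangle}{\langle\sin^2x\rangle}=2(\sqrt2-1)\simeq0.83 . \tag{25}
$$

This corresponds to an error larger by 10%.

It remains to ask whether the condition $a<\pi/2$ in Eq. (5) is needed. We take the mirror pairing and perfect angular resolution, and write $\chi(t)=\langle e^{it\xi}\rangle$.

**Result 4.** *Suppose that $|\chi(t)|\le C(1+|t|)^pe^{-\pi|t|/2}$ for some $p\ge0$. Then any weight that is square-integrable in $v'$ and has zero mean for all fluxes satisfies $Kw=0$, and so is blind to the parameters. For the hyperbolic-secant energy response of Eq. (13) with $\sigma\ge\pi/2$, the same holds for every weight of finite variance. In that case, if $I_0$ is finite, an unknown flux leaves zero Fisher information.*

The proof is in Appendix C. Together with Result 3, it shows that the constant $\pi/2$ cannot be improved.

A log-normal energy response lies beyond this boundary, but the obstruction is mild. Appendix A gives weights for it with $\varepsilon=O(e^{-\eta_0^2/\sigma^2})$, and Eq. (16) then still guarantees coverage.

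## V. Discussion and Conclusions

We have shown that the flux calculation, an input to the fit of Ref. [1] and to its successors [2–5], can be replaced by the pairing condition (2). The normalization, spectrum, zenith dependence and flavour ratio of the flux all drop out, as does the total cross section. Unlike the up/down ratio, the cancellation survives finite resolution. The resulting errors fall as $N^{-1/2}$, with no floor set by the flux.

We have not refitted any data, and we do not claim narrower contours than those of Ref. [5]. What we improve is the set of assumptions under which such contours are valid.

The method has the following limits.

- The response must be known, including the energy scale and the inelasticity distribution. Uncertainties in it, and backgrounds such as $\tau$ decays, must be bounded and included in $\varepsilon$.
- Downward events are required. The method therefore suits underground detectors better than telescopes that use mainly upward samples.
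- When matter effects distinguish $\nu$ from $\bar\nu$, exact cancellation requires the two to be separated, or their ratio to be supplied.
- The factor two is a good-resolution limit for the mirror pairing. At finite resolution, or with geomagnetic pairing, the cost is given by Eq. (15) and may be much larger.

A natural application is the atmospheric value of $|\Delta m^2|$, whose comparison with reactor data now bears on the mass ordering [5]. The weights given here would test whether that value depends on the assumed flux.

## Appendix A: Construction of the weights

*Growth of the probabilities.* The amplitude matrix obeys

$$
i\,d\mathcal U/dx=[\lambda\mathcal M/2E_0+V(x)]\,\mathcal U ,
$$

where the mass-squared matrix $\mathcal M$ and the potential $V$ are Hermitian. Subtracting a multiple of the identity, we may take $\|\mathcal M\|\le\Delta m^2_{\max}/2$.

The solution is entire in $\lambda$. Only the anti-Hermitian part of the generator changes its norm, so $\|\mathcal U\|\le e^{\omega|{\rm Im}\lambda|/2}$. The probability continues to complex $\lambda$ as $P_{\alpha\beta}=\mathcal U_{\beta\alpha}(\lambda)\overline{\mathcal U_{\beta\alpha}(\bar\lambda)}$.

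Rescale the path in each shell to unit length. By Duhamel's formula, each derivative in $n$ or $\vartheta$ then costs at most a factor $O(1+|\lambda|)$. On the support of a window, any such derivative of order $j$ thus satisfies

$$
|\partial^jP_{\alpha\beta}|\le C_j(1+|\lambda|)^je^{\omega|{\rm Im}\lambda|}. \tag{A1}
$$

The same bound holds for Eq. (21) with any bounded $A$.

Every function $G$ that we use contains a window and at most two such factors. In the strip $|{\rm Im}\,v|\le\eta_0$, each of its terms and their derivatives are bounded by

$$
C\,|\lambda|(1+|\lambda|)^k\exp\big[-|\lambda|(s\cos\eta_0-2\omega\sin\eta_0)\big]. \tag{A2}
$$

By Eq. (8), this is bounded, integrable in ${\rm Re}\,v$, and vanishes at both ends of the strip.

*Invariant responses.* Let $\hat G(t,n)=\int Ge^{-itv}dv$. Shifting the contour to ${\rm Im}\,v=-\eta_0\,{\rm sgn}\,t$ gives

$$
|(1-\nabla_n^2)^j\hat G|\le C_je^{-\eta_0|t|}
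$$

for every $j$. The projection of $\hat G$ on spherical harmonics of degree $\ell$ has the kernel $(2\ell+1)\mathcal P_\ell/4\pi$. It therefore obeys

$$
|\hat G_\ell(t,n)|\le C_j(2\ell+1)\,[1+\ell(\ell+1)]^{-j}e^{-\eta_0|t|}. \tag{A3}
$$

Now set

$$
w(v,n)=\sum_\ell\int\frac{dt}{2\pi}\,e^{itv}\,\frac{\hat G_\ell(t,n)}{\chi_\ell(t)} . \tag{A4}
$$

Since $\eta_0>a$ and $j$ is arbitrary, Eqs. (5) and (A3) make this absolutely and uniformly convergent. So $w$ is bounded, and it is real because $\chi_\ell(-t)=\overline{\chi_\ell(t)}$.

By the Funk–Hecke formula, $K$ multiplies $e^{itv}Y_{\ell m}$ by $\chi_\ell(t)$. Hence $Kw=G$. For the example in Eq. (13), $1/\chi_\ell(t)=[1+b^2\ell(\ell+1)]\cosh\sigma t$, which gives the stated weight.

*Log-normal response.* Let $\chi_\ell(t)=e^{-\sigma^2t^2/2}k_\ell$, with $|k_\ell|\ge c(1+\ell)^{-p}$. Restrict the integral in Eq. (A4) to $|t|\le\eta_0/\sigma^2$. In this range $e^{\sigma^2t^2/2}\le e^{\eta_0|t|/2}$, so $w$ is bounded uniformly in $\sigma$. The difference $G-Kw$ is the omitted tail of the Fourier integral of $G$, which is $O(e^{-\eta_0^2/\sigma^2})$ by Eq. (A3).

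*Limit of good resolution.* By this we mean that $K$ tends to the identity in one of three ways:

- in case (a), with the constants in Eq. (5) held fixed;
- in case (b), with $q$ fixed and the coefficients of the $\mathcal D_j$ and their derivatives tending to zero;
- in case (c), with $\sigma\to0$.

Then $w\to G$ uniformly, by dominated convergence in Eq. (A4) or directly from Eqs. (11) and (12). Hence $K(ww^T)\to GG^T$ boundedly, and $\Sigma\to\Sigma_0$.

*Density of windows.* Let $f$ be smooth and compactly supported in $\mathbb R\times\Omega$, and fix $s$ as in Eq. (8). The function $fe^{s\lambda}/\lambda$ is continuous in $x=e^{-\lambda}\in[0,1]$. Its Bernstein polynomials in $x$ converge to it uniformly, and are non-negative if $f$ is. Multiplying them by $\lambda e^{-s\lambda}$ gives windows that converge uniformly to $f$. Such functions $f$ are dense in $L^2$ for any integrable weight, so windows are dense too.

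## Appendix B: Geomagnetic pairing

In a centred dipole field, the Störmer cutoff at geomagnetic latitude $\Lambda$ is [19]

$$
R_c=\frac{R_0\cos^4\Lambda}{\big[1+\sqrt{1-j\cos^2\Lambda}\big]^2}. \tag{B1}
$$

Here $j$ is $\cos\Lambda$ times the eastward component of $n$. It is proportional to the angular momentum about the dipole axis, and so is conserved along the straight path of a neutrino. We neglect the height of the atmosphere.

At a detector of latitude $\Lambda_d$ we have $j=\cos\Lambda_d\sin\theta_\nu\sin\varphi$, with the azimuth $\varphi$ measured from north. An upward direction and its mirror image therefore have the same $j$.

An upward path subtends the angle $\zeta=2\theta_\nu-\pi\in(0,\pi)$ at the centre of the Earth. It begins at the latitude given by

$$
\sin\Lambda=\sin\Lambda_d\cos\zeta+\cos\Lambda_d\sin\zeta\cos\varphi . \tag{B2}
$$

The upward and downward cutoffs coincide if $\Lambda=\pm\Lambda_d$, that is, if

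$$
\cos\varphi=\tan\Lambda_d\tan\frac\zeta2\qquad\text{or}\qquad\cos\varphi=-\tan\Lambda_d\cot\frac\zeta2 . \tag{B3}
$$

For $0<|\Lambda_d|<45^\circ$ and any $\zeta$, at least one of these equations has a solution with $0<|\cos\varphi|<1$.

At that solution the downward cutoff has a non-zero derivative in $\varphi$. By the implicit function theorem, each nearby upward direction $(\theta_\nu,\varphi)$ has a smooth partner $(\pi-\theta_\nu,\varphi^*)$ with the same cutoff.

The upward cutoff is analytic in $\varphi$. It is not constant, since $\varphi=\pm90^\circ$ give the same $\Lambda$ and opposite $j$. Hence $J=|\partial\varphi^*/\partial\varphi|$ vanishes only at isolated azimuths. Away from them the pairing is a local diffeomorphism, as Sec. II requires.

## Appendix C: The threshold $\pi/2$

Fix $n$, and write $f_+(\lambda)=Kw(v,n)$ and $f_-(\lambda)=Kw(v,n^*)$. Suppose $\langle S\rangle=0$ for all small bounded relative variations of the flux that preserve Eq. (2). Then, for almost every $n$,

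$$
Pf_++f_-=0 \tag{C1}
$$

almost everywhere on the set where $\phi>0$.

We first show that $f_\pm$ are analytic for ${\rm Re}\,\lambda>0$ and grow at most polynomially for ${\rm Re}\,\lambda>1$. Put $\lambda=e^{v+i\eta}$. In the latter region, $\pi/2-|\eta|\ge\cos\eta\ge1/|\lambda|$.

For square-integrable $w$, we have $f_\pm=\int\hat w\,\chi\,e^{it(v+i\eta)}dt/2\pi$. This converges for $|\eta|<\pi/2$, and the Cauchy–Schwarz inequality gives

$$
|f_\pm|\le C(\pi/2-|\eta|)^{-p-1/2}\le C|\lambda|^{p+1/2}.
$$

For the hyperbolic-secant density $k(\xi)$ with $\sigma\ge\pi/2$, use $|\cosh(x+iy)|\ge\cosh x\,\cos y$ and $\cosh x\le e^{|y|}\cosh(x-y)$. These give

$$
|k(v'-v-i\eta)|\le\frac{e^{|v|}}{\cos\eta}\,k(v'),\qquad k(v'-v)\ge e^{-|v|}k(v'). \tag{C2}
$$

By the second inequality, both observed spectra exceed a positive multiple of $k(v')$. Finite variance then implies $\int|w|\,k\,dv'<\infty$. The first inequality now gives analyticity and $|f_\pm|\le C|\lambda|^2$.

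In both cases Eq. (C1) extends by analyticity to ${\rm Re}\,\lambda>0$. Thus $f_-$ vanishes at the zeros of $P$, which include

$$
\lambda_j=\frac{4E_0}{\Delta m^2L}\Big[\big(j+\tfrac12\big)\pi+i\,{\rm arccosh}\,A^{-1/2}\Big],\qquad j=0,1,2,\dots \tag{C3}
$$

Dividing $f_-$ by a power of $\lambda$ makes it bounded for ${\rm Re}\,\lambda>1$. The zeros of a non-zero bounded analytic function in that half-plane satisfy Blaschke's condition [20],

$$
\sum_j\frac{{\rm Re}\,\lambda_j-1}{1+|\lambda_j-1|^2}<\infty .
$$

For the points (C3) this sum diverges like $\sum1/j$. Therefore $f_-\equiv0$, and then $f_+\equiv0$ by Eq. (C1).

For the last assertion of Result 4, consider the scores, that is, the logarithmic derivatives of the observed rate, as elements of $L^2$ of that rate. A weight orthogonal to all flux scores satisfies Eq. (C1), and so has $f_+=0$. Its scalar product with a parameter score is $\int\phi\,\partial P\,f_+\,dz=0$.

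Each parameter score therefore lies in the closure of the flux scores. A simultaneous variation of the flux can then make the Fisher information arbitrarily small.
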